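\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathbb X}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Pc}{\mathcal P}
\newcommand{\hX}{\widehat{\X}}
\newcommand{\hW}{\widehat{\widetilde W}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Cross theorems with singularities on the edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an extension theorem for separately holomorphic mappings on $W\setminus M$, where $W$ is a $2$-fold cross in arbitrary complex manifolds and $M$ is a closed set with locally pluripolar (resp.\ thin) fibers. In contrast with the theorem of Nguy\^en and Pflug, $M$ may meet the edge of the cross at boundary points. The singular set of the extension is again locally pluripolar (resp.\ analytic), and the condition on the fibers is sharp. We also treat mappings that branch along $M$, and characterize the possible target spaces.
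\end{abstract}

\noindent{\bf Classification AMS 2020:} Primary 32D15, 32D10

\section{Introduction}

Let $D\subset X$ and $G\subset Y$ be open subsets of complex manifolds\footnote{Manifolds have positive dimension, are countable at infinity and carry a fixed distance. Complex spaces are reduced.}, and let $A\subset\ov D$, $B\subset\ov G$. Consider the cross
$$W=\X(A,B;D,G):=\big((D\cup A)\times B\big)\cup\big(A\times(G\cup B)\big).$$
We call $A\times B$ its {\it edge}. The {\it fibers} of a set $M\subset W$ over $a\in A$ and $b\in B$ are
$$M_a:=\{w\in G\cup B:(a,w)\in M\},\qquad M^b:=\{z\in D\cup A:(z,b)\in M\}.$$
Thus the fibers include the points of $M$ on the edge. We are concerned with the following PROBLEM.

\medskip
{\it Suppose that $M$ is closed in $W$ and has locally pluripolar (resp.\ thin) fibers. Do the separately holomorphic mappings on $W\setminus M$ extend to the hull $\hW$ of the cross, outside a closed locally pluripolar (resp.\ analytic) set?}
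\medskip

For $M=\varnothing$ this is the cross theorem, whose general forms are due to Alehyane--Zeriahi \cite{AZ} and Nguy\^en \cite{Ng1}. For functions, with $A\subset D$ and $B\subset G$ in Riemann domains, the PROBLEM was solved by Jarnicki and Pflug \cite{JP1,JP2}, following Chirka--Sadullaev \cite{CS}. Boundary versions were obtained by Imomkulov--Khujamov \cite{IK} and, for two discs, by Pflug--Nguy\^en \cite{PN}. See \cite{Ng2} for the history.

The most general result that we know is the Main Theorem of Nguy\^en and Pflug \cite{NP}. It allows arbitrary manifolds and approach regions, but requires
\begin{equation}\label{edge}
M\cap\big((A\cap\partial D)\times B\big)=M\cap\big(A\times(B\cap\partial G)\big)=\varnothing .
\end{equation}
The same restriction appears in \cite{PN}. Both proofs begin by applying the theorem without singularities near the edge. Condition \eqref{edge} already excludes the function $1/(z-w)$ on the boundary cross of two half-planes.

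Our main purpose is to remove \eqref{edge}. We do so in all dimensions, with no regularity of $\partial D$ or $\partial G$, and for thin as well as pluripolar fibers. Section \ref{appl} shows that the hypothesis on the fibers is sharp. It also extends the theorem to multivalued mappings and to the largest possible class of targets, which includes the compact K\"ahler manifolds.

We use Nguy\^en's method of holomorphic discs and the level sets of Pflug and Nguy\^en. The new step is a construction of barriers. Most polynomials are very small on a given fiber of $M$, and a matrix factorization selects such polynomials holomorphically along a disc. This replaces the subharmonicity of the capacity of the fibers \cite{Ya,CS}, and it still works when the fibers reach the boundary.

\section{Preliminaries and the statement of the main result}

\subsection{Approach regions and plurisubharmonic measure}

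We follow \cite{Ng1,NP}. A {\it system of approach regions} $\Ac$ assigns to each $\zeta\in\ov D$ a nonempty family of open sets $\Ac_\alpha(\zeta)\subset D$ whose closures contain $\zeta$. For $\zeta\in D$ the family is a basis of neighborhoods. The $\Ac$-limits and upper $\Ac$-limits at $\zeta$ are taken within each of these regions. Open subsets of $D$ carry the induced system.

For $P\subset\ov D$, let $\omega(\cdot,P,D)$ be the upper regularization of the supremum of all plurisubharmonic (psh) functions $h\le1$ on $D$ with upper $\Ac$-limits $\le0$ on $P$. The set $P$ is {\it locally pluriregular} if $\omega(\cdot,P\cap U,D\cap U)$ has $\Ac$-limit $0$ on $P\cap U$ for every open $U\subset X$. Let $\mathcal E(A)$ be the family of locally pluriregular sets whose closure is a compact subset of $A$. Put\footnote{Under the assumption $A=A^*$ of \cite{NP}, these are the objects defined there.}
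$$\widetilde A:=\bigcup_{P\in\mathcal E(A)}P,\qquad \widetilde\omega(\cdot,A,D):=\omega(\cdot,\widetilde A,D).$$
The family $\mathcal E(A)$ is closed under finite unions. So $\inf_P\omega(\cdot,P,D)$ is psh, and it has $\Ac$-limit $0$ on $\widetilde A$. Hence
\begin{equation}\label{inf}
\widetilde\omega(\cdot,A,D)=\inf_{P\in\mathcal E(A)}\omega(\cdot,P,D).
\end{equation}

Given $P\in\mathcal E(A)$, the {\it standard neighborhoods} of $a\in\ov P$ are the open sets
$$D(U,\eps):=\{z\in D\cap U:\ \omega(z,P\cap U,D\cap U)<\eps\},$$
where $U\ni a$ is open and $0<\eps\le1$. If $a\in P$, they contain the part near $a$ of every approach region at $a$. Given $Q\in\mathcal E(B)$, we define $G(V,\eps)$ likewise.

\subsection{Cross, boxes and limits}

Put
\begin{gather*}
\hX(P,Q;D,G):=\{(z,w)\in D\times G:\ \omega(z,P,D)+\omega(w,Q,G)<1\},\\
\widetilde W:=\X(\widetilde A,\widetilde B;D,G),\qquad \hW:=\hX(\widetilde A,\widetilde B;D,G).
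\end{gather*}
For $P\in\mathcal E(A)$ and $Q\in\mathcal E(B)$ we consider three kinds of points, each with its filter of {\it boxes}:
\begin{itemize}
\item {\it vertical points} $(a,w)\in\ov P\times G$, with boxes $D(U,\eps)\times V$;
\item {\it horizontal points} $(z,b)\in D\times\ov Q$, with boxes $U\times G(V,\eps)$;
\item {\it edge points} $(a,b)\in\ov P\times\ov Q$, with boxes $D(U,\eps)\times G(V,\eps)$.
\end{itemize}
Here $U,V$ are small neighborhoods of the two coordinates. A point of several kinds is counted once for each kind.

A mapping has {\it strong limit} $\lambda$ at a point of $\widetilde W$ if, whenever this point lies in a set $P\times G$, $D\times Q$ or $P\times Q$, the mapping is defined on a corresponding box and tends to $\lambda$ along these boxes. (Compare the strong end-points of \cite{PN}.) The point then belongs to the set $\End$ of end-points of the domain of the mapping, and $\lambda$ is the $\Ac$-limit, both in the sense of \cite{NP}.

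A mapping $f:W\setminus M\to Z$ is {\it separately continuous and holomorphic} if each $f(a,\cdot)$ is continuous on $(G\cup B)\setminus M_a$ and holomorphic on $G\setminus M_a$, and likewise for each $f(\cdot,b)$. It is {\it bounded} on a set if its values there lie in an open subset of $Z$ that is biholomorphic to an analytic subset of a bounded polydisc.

A set $T\subset Y$ is {\it locally pluripolar} (resp.\ {\it thin}) if each point of $T$ has a connected neighborhood in $Y$ in which $T$ is pluripolar (resp.\ lies in a proper analytic set).

\subsection{Hartogs extension property}

Let $E$ be the unit disc. A {\it Hartogs figure} is a set
$$H=\{(z',z_N)\in E^N:\ \max_{j<N}|z_j|<r\ \text{ or }\ |z_N|>1-r\},\qquad N\ge2,\quad 0<r<1.$$
A complex space $Z$ has the {\it Hartogs extension property} if every holomorphic mapping $H\to Z$ extends to $E^N$. It suffices to require this for $N=2$; see \cite[\S2.3]{NP}.

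\subsection{Statement of the main result}

\begin{main}
Let $D\subset X$ and $G\subset Y$ be open sets with systems of approach regions. Let $A\subset\ov D$ and $B\subset\ov G$ satisfy $\widetilde\omega(\cdot,A,D)<1$ on $D$ and $\widetilde\omega(\cdot,B,G)<1$ on $G$. Let $M$ be a relatively closed subset of $W$ whose fibers are locally pluripolar (resp.\ thin).

Then there is a relatively closed locally pluripolar (resp.\ nowhere dense analytic) set $\widehat M\subset\hW$, with $\widehat M\cap\widetilde W\subset M$ and $\widetilde W\setminus M\subset\End(\hW\setminus\widehat M)$, that has the following property. Let $Z$ have the Hartogs extension property, and let $f:W\setminus M\to Z$ satisfy:
\begin{itemize}
\item[(i)] $f$ is separately continuous and holomorphic;
\item[(ii)] $f$ is bounded near each $(z,w)\in W\setminus M$ with $z\in\partial D$ or $w\in\partial G$;
\item[(iii)] $f|_{(A\times B)\setminus M}$ is continuous at its points in $\partial D\times\partial G$.
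\end{itemize}
Then there is a unique $\hat f\in\Oc(\hW\setminus\widehat M,Z)$ with strong limit $f$ at every point of $\widetilde W\setminus M$.
\end{main}

Under \eqref{edge} the fibers lie in $G$ and $D$, and we recover the extension theorem of \cite{NP}.\footnote{We state uniqueness for strong limits because it can fail for $\Ac$-limits. Take a nonzero $h\in\Oc(E)$ with radial limit $0$ on a set $A=B\subset\partial E$ of full measure (Lusin--Privalov), and use narrow neighborhoods of the radii as approach regions. Then $h(z)h(w)$ has $\Ac$-limit $0$ on $W$.} Conditions (i)--(iii) are those of that paper. We do not discuss the maximality of $\hW$.

Sections \ref{aux}--\ref{thin} are geometric, and $f$ enters only in Section \ref{proof}. For standard pluripotential theory we refer to \cite{Kl}.

\section{Auxiliary results}\label{aux}

In Sections \ref{aux}--\ref{thin} we fix locally pluriregular sets $P\subset\ov D$ and $Q\subset\ov G$ with compact closures, and write
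$$u:=\omega(\cdot,P,D),\qquad v:=\omega(\cdot,Q,G),\qquad \hX:=\hX(P,Q;D,G).$$
The set $M$ is closed in $\X(\ov P,\ov Q;D,G)$ and has locally pluripolar fibers. Each statement is also used with the two factors interchanged. Coordinate polydiscs are relatively compact in their charts.

\subsection{Standard neighborhoods}

\begin{lemma}\label{level}
{\rm(a)} If $h\le1$ is psh on $D(U,\eps)$ and has upper $\Ac$-limits $\le0$ on $P\cap U$, then $h\le\eps^{-1}\omega(\cdot,P\cap U,D\cap U)$.

{\rm(b)} Let $\Sigma\subset X$ be locally pluripolar, and let the open set $\Omega\subset D$ contain a standard neighborhood of each point of $P\setminus\Sigma$. Then $\omega(\cdot,\Omega,D)\le u$. If $h\le1$ is psh on $D$ and $e^h$ is continuous, then $\Omega$ meets every component of $\{u<h\}$.

{\rm(c)} If the hypothesis on $\Omega$ holds at the points of $(P\cap U)\setminus\Sigma$, then $\Omega$ meets every component of $D(U,\eps)$.
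\end{lemma}

\begin{proof}
Write $u_U:=\omega(\cdot,P\cap U,D\cap U)$. For (a), extend $\max(\eps h,u_U)$ by $u_U$ to $D\cap U$. This gives a competitor for $u_U$.

For (b), let $g\le1$ be psh on $D$ with upper $\Ac$-limits $\le0$ on $P\setminus\Sigma$. On a coordinate polydisc $U$, Josefson's theorem gives a psh $\psi\le0$, $\psi\not\equiv-\infty$, equal to $-\infty$ on $\Sigma\cap U$. Then $g+\delta\psi\le u_U$ for all $\delta>0$, so $g\le u_U$. Hence $g$ has upper $\Ac$-limits $\le0$ on all of $P$, and $g\le u$. This applies to $g=\omega(\cdot,\Omega,D)$. If a component $C$ of $\{u<h\}$ missed $\Omega$, it would also apply to the function equal to $h$ on $C$ and to $u$ elsewhere, a contradiction.

Part (c) is (b) for $D\cap U$ and $h=\eps$.
\end{proof}

For $0<r<1$ put $D^r:=\bigcup_{\diam U<r}D(U,r)$, and define $G^r$ likewise. Denoting metric balls by $\mathbb B$, we have
$$D(\mathbb B(a,r/3),r)\subset D^r\cap\mathbb B(a,r)\subset D(\mathbb B(a,2r),r).$$
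By compactness of $\ov P$, if $F\subset X$ is closed and $\Omega$ contains a standard neighborhood of each point of $\ov P\cap F$, then
\begin{equation}\label{cpt}
D^r\cap F\subset\Omega\quad\text{for small }r.
\end{equation}

We often pass to a {\it subpair} $(D',P')$. This means that $P'$ is relatively open in $P$, and that the open set $D'\subset D$ contains a standard neighborhood of each point of $P'$. Its standard neighborhoods satisfy $D'(U,\eps)\subset D(U,\eps)$. If $P\cap U\subset P'$ and $D(U,\eps_0)\subset D'$, then Lemma \ref{level}(a) gives $D(U,\eps\eps_0)\subset D'(U,\eps)$. So $P'$ is locally pluriregular in $D'$, and the two pairs define the same filters at the points of $\ov P\cap U$ for such $U$.

\subsection{Hartogs spaces}

Let $R\to\mathcal M$ be a local homeomorphism from a Hausdorff space to a complex manifold. Its sections are understood to be continuous. Two sections over a connected set coincide if they agree at one point. A section over a locally closed set extends to a neighborhood.

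We call $R$ a {\it Hartogs space} if, for every open holomorphic embedding $\Phi:E^N\to\mathcal M$, each section over $\Phi(H)$ extends to $\Phi(E^N)$. The term applies in particular to open subsets of $\mathcal M$. By Docquier--Grauert \cite{DG}, $R$ is Hartogs if and only if its components are Stein locally over $\mathcal M$, and they are then Stein over every Stein open set. Hence pull-backs of Hartogs spaces by holomorphic mappings are Hartogs. By embedding Stein manifolds in $\C^k$, we may also apply parts (a) and (b) of the next theorem to sections.

\begin{theorem}\label{known}
{\rm(a) (Chirka \cite{Ch}, Dloussky \cite{Dl}.)} Let $S$ be a closed pluripolar (resp.\ proper analytic) subset of $H$. There is a set $\widehat S\subset E^N$ of the same kind, with $\widehat S\cap H\subset S$, such that all holomorphic functions on $H\setminus S$ extend to $E^N\setminus\widehat S$.

{\rm(b) (\cite[Corollary 1]{JP1}.)} Let $U$ and $V_0\subset V$ be balls. Let $S$ be closed in $U\times V$ and disjoint from $U\times V_0$, with all fibers $S_z$ pluripolar. There is a closed pluripolar $\widehat S\subset S$ such that all holomorphic functions on $(U\times V)\setminus S$ extend to $(U\times V)\setminus\widehat S$.

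{\rm(c) (Oka--Nishino \cite{Ni}; see \cite{JP2}.)} Let $U$ be a ball and $\rho<1$. Let $S\subset U\times\rho E$ be closed in $U\times E$ with pseudoconvex complement. If $S_x$ is finite for all $x$ in a set of positive measure, then $S$ is empty or an analytic hypersurface.
\end{theorem}

For a Hartogs space $R$, let $R^0$ be the space of germs of sections of $R$ defined outside closed pluripolar sets. Such sets do not disconnect, so $R^0$ is Hausdorff. It contains $R$ as an open subset, and it is Hartogs by (a). A section of $R^0$ takes its values in $R$ outside a closed locally pluripolar set. Clearly $(R^0)^0=R^0$.

\subsection{Boundary data}

Let $R$ be a Hartogs space over $D\times G$. Two sections {\it induce the same germ} at a vertical or horizontal point if they agree on a box at that point. A {\it vertical datum} on a relatively open set $T\subset\ov P\times G$ is a family $\sigma'$ of germs with the following property. Each point of $T$ has a box $D(U,\eps)\times V$ carrying a section that induces $\sigma'$ on all of $(\ov P\cap U)\times V$. {\it Horizontal data} $\sigma''$ are defined symmetrically. We use two facts.
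\begin{itemize}
\item[(D1)] Sections over $D(U,\eps)\times V_1$ and $D(U,\eps)\times V_2$ with the same germs on $(P\cap U)\times(V_1\cap V_2)$ agree on the overlap, by Lemma \ref{level}(c). So if $L$ is compact and $\{a\}\times L\subset T$, then $\sigma'$ is induced by a single section over some $D(U,\eps)\times V$ with $a\in U$ and $L\subset V$.
\item[(D2)] For fixed $a$, the set of $w$ at which two vertical data agree is open and closed in the set where both are defined.
\end{itemize}

An edge point is {\it good} if some box $D(U,\eps)\times G(V,\eps)$ at it carries a section that induces $\sigma'$ on $(\ov P\cap U)\times G(V,\eps)$ and $\sigma''$ on $D(U,\eps)\times(\ov Q\cap V)$. A {\it datum off $M$} is a pair $(\sigma',\sigma'')$, defined at all vertical and horizontal points outside $M$, for which all edge points outside $M$ are good. Data restrict to subpairs. We say that a section induces a datum if their germs agree wherever both are defined.

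\begin{lemma}\label{unique}
Given a datum off $M$, at most one section over $\hX$ induces $\sigma''$. Such a section also induces $\sigma'$.
\end{lemma}

\begin{proof}
By (D2), two such sections have the same germs on $\{u<1\}\times Q$. They then agree on each slice $\{z\}\times\{v<1-u(z)\}$, by Lemma \ref{level}(b).

By (D1), on a small box at a good edge point $(a,b)$ our section equals the given one. So it induces $\sigma'(a,\cdot)$ on a standard neighborhood of each $b\in Q\setminus M_a$. These neighborhoods meet every component of $\{v<1\}$, and $M_a$ does not disconnect. Now apply (D2).
\end{proof}

\section{Using holomorphic discs}

Normalize the length of $\partial E$ to be $1$. We use the theorem of Poletsky and Rosay \cite{Ro} (see \cite[Corollary 4.2]{NP}) in the following form. {\it Let $\Omega\subset D$ be a union of open sets $\Omega_\iota$, and let $\omega(z,\Omega,D)<\alpha$. Then there are $\phi\in\Oc(\ov E,D)$ with $\phi(0)=z$ and finitely many disjoint closed arcs $J_i\subset\partial E$, of total length $>1-\alpha$, each of which is mapped into one $\Omega_\iota$.}

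For such arcs and any $\lambda>0$ there is $g\in\Oc(\ov E)$ with
\begin{equation}\label{outer}
|g|\le1,\qquad |g|\le e^{-\lambda}\ \text{on }\partial E\setminus\textstyle\bigcup J_i,\qquad g(0)=e^{-\lambda\alpha}.
\end{equation}
Indeed, take $|g|=e^{-\lambda\tau}$ on $\partial E$, where $\tau$ is a trigonometric polynomial of mean $\alpha$ that majorizes the indicator function of $\partial E\setminus\bigcup J_i$.

The first lemma is a bidisc version of the extension theorems of Stout and Lupacciolu (cf.\ \cite{Lu}).

\begin{lemma}\label{bidisc}
Let $F\in\Oc(\ov E^2)$, let $c>0$, and let $R$ be a Hartogs space over a neighborhood of $\ov E^2$. Every section over $\Gamma:=\partial(E^2)\cap\{|F|>c\}$ extends to $\ov E^2\cap\{|F|>c\}$.
\end{lemma}

\begin{proof}
First let $g$ be a function holomorphic near $\Gamma$. We seek a continuous extension that is holomorphic in the interior. It is unique: if $\hat g$ extends $0$, the maximum principle gives $|F^k\hat g|=O(c_1^k)$ on $\{|F|>c_1\}$ for each $c_1>c$.

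For $h$ smooth near $\partial(E^2)$, let $Ch$ be its Cauchy integral over the torus. It is continuous on $\ov E^2$, and
$$|Ch-h|\le\text{const}\cdot\|\bar\partial h\|_{\mathcal C^1(\partial(E^2))}\quad\text{on }\partial(E^2).$$
To see this on the face $\ov E\times\partial E$, apply the Cauchy--Pompeiu formula first in the second variable and then in the first. The first error term is $\mathcal C^1$ in the first variable, so its Cauchy integral obeys the stated bound. The other face is symmetric.

Fix $c<c_0<c_1$ and a smooth cut-off $\chi$ equal to $0$ where $|F|\le c_0$ and to $1$ where $|F|\ge c_1$. Then $g_k:=C(\chi F^kg)$ equals $\chi F^kg+O(kc_1^k)$ on $\partial(E^2)$. Thus $g_{k+1}-Fg_k=O(kc_1^k)$ on $\ov E^2$, and $g_k/F^k$ converges locally uniformly on $\ov E^2\cap\{|F|>c_1\}$ to an extension of $g$. Let $c_1\searrow c$.

A section over $\Gamma$ takes its values in countably many components of $R$ over a slightly larger bidisc. Embed their union as a closed submanifold of some $\C^k$ and extend the coordinates. By uniqueness, the extension satisfies the equations of the submanifold and is a section.
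\end{proof}

The next lemma provides the barriers.

\begin{lemma}\label{matrix}
Let $J_i$ and $\alpha$ be as in \eqref{outer}, and let $\lambda,\theta>0$. Let $\Hc$ be a finite-dimensional Hermitian space, with subspaces $\Hc_i$ of codimension $\le\kappa$. There is a subspace $\Hc_0$ of codimension $\le\kappa/\theta$ such that, for every unit vector $p\in\Hc_0$, some $\mathbf p\in\Oc(\ov E,\Hc)$ satisfies
\begin{gather*}
\mathbf p(0)=e^{-\lambda(\alpha+\theta)}p,\qquad\|\mathbf p\|\le1\ \text{on }\ov E,\\
\dist(\mathbf p,\Hc_i)\le e^{-\lambda}\ \text{on }J_i,\qquad\|\mathbf p\|\le e^{-\lambda}\ \text{on }\partial E\setminus\textstyle\bigcup J_i.
\end{gather*}
\end{lemma}

\begin{proof}
Let $\Pi_i$ be the orthogonal projection onto $\Hc_i^\perp$. Choose continuous functions $0\le\chi_i\le1$ on $\partial E$, with disjoint supports and $\chi_i=1$ on $J_i$. Approximate $I+(e^{2\lambda}-1)\sum\chi_i\Pi_i$ from above by a Hermitian trigonometric polynomial $T$ with $\log\det T\le2\lambda\kappa+2\eps$.

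By the matrix Fej\'er--Riesz theorem \cite{Rb}, $T=\Phi^*\Phi$ on $\partial E$, where $\Phi$ is a matrix polynomial that is invertible on $\ov E$. Then $\Psi:=\Phi^{-1}$ satisfies
$$\|\Psi\|\le1\ \text{on }\ov E,\qquad\|\Pi_i\Psi\|\le e^{-\lambda}\ \text{on }J_i,\qquad|\det\Psi(0)|\ge e^{-\lambda\kappa-\eps}.$$
For small $\eps$, at most $\kappa/\theta$ singular values of $\Psi(0)$ are therefore less than $e^{-\theta\lambda}$. So $\|\Psi(0)^{-1}p\|\le e^{\theta\lambda}\|p\|$ on a subspace $\Hc_0$ of codimension $\le\kappa/\theta$. Take $\mathbf p:=e^{-\theta\lambda}g\,\Psi\,\Psi(0)^{-1}p$, with $g$ from \eqref{outer}.
\end{proof}

From now on $R$ is a Hartogs space over $D\times G$.

\begin{lemma}\label{slice}
Let $\phi\in\Oc(\ov E,D)$, let $J_i$ be finitely many disjoint closed arcs, and let $\Omega,G_i\subset G$ be open. Let $s$ be a section over $\phi(\ov E)\times\Omega$, and let $s_i$ be sections over $\phi(J_i)\times G_i$ that agree with $s$ on the overlaps. Suppose that $\Theta\in\Oc(\ov E\times G)$ satisfies $|\Theta|\le1$, and that $|\Theta|\le e^{-\lambda}$ on $(\partial E\times G)\setminus\bigcup(J_i\times G_i)$. Then there is a section over
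$$\{\phi(0)\}\times\{w\in G:\ \omega(w,\Omega,G)<1+\lambda^{-1}\log|\Theta(0,w)|\}$$
that agrees with $s$ where $w\in\Omega$.
\end{lemma}

\begin{proof}
Pull $R$ back by $\phi\times\mathrm{id}$, and put
$$O:=\{(\zeta,w)\in\ov E\times G:\ \omega(w,\Omega,G)<1+\lambda^{-1}\log|\Theta(\zeta,w)|\}.$$
The $s_i$ define a section $\tilde s$ over $O\cap(\partial E\times G)$. By the maximum principle, each component of a slice $O^w\subset\ov E$ meets $\partial E$. Hence $\tilde s(\cdot,w)$ has at most one extension to $O^w$.

Such an extension exists. For $\beta>\omega(w,\Omega,G)$, take a disc $\psi$ in $G$, centered at $w$, that maps arcs of total length $>1-\beta$ into $\Omega$. Take the corresponding $g$ from \eqref{outer}, and put $F(\zeta,\xi):=\Theta(\zeta,\psi(\xi))g(\xi)$. Then $s$ and $\tilde s$ define a section of the pull-back by $\phi\times\psi$ over $\partial(E^2)\cap\{|F|>e^{-\lambda}\}$. Apply Lemma \ref{bidisc}, restrict to $\xi=0$, and let $\beta$ decrease.

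The resulting extension to $O$ is continuous. Indeed, let $C\subset O^w$ be a compact connected neighborhood of a given point, with $C\cap\partial E\ne\varnothing$. The section over $C\times\{w\}$ extends to $C\times V$ for a neighborhood $V$ of $w$. For small $V$ it agrees with $\tilde s$ over one point of $C\cap\partial E$, hence with our extension on each slice. Finally, for $w\in\Omega$ the extension is $s(\cdot,w)$, by uniqueness. Restrict to $\zeta=0$.
\end{proof}

Let $\Pc_d$ be the space of polynomials of degree $\le d$ on $\C^m$, where $d\ge1$. We call $q\in\Pc_d$ {\it normalized} if $\sup_{E^m}|q|=1$.

\begin{proposition}\label{fill}
Let $\sigma''$ be a horizontal datum on all of $D\times\ov Q$.

{\rm(a)} Suppose that each $a\in P$ has a standard neighborhood $\Omega$ with a section over $\Omega\times G$ that induces $\sigma''$. Then $\sigma''$ is induced by a section of $R$ over $\hX$.

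{\rm(b)} Let $G\cup Q\subset E^m\subset Y=\C^m$. Suppose that for each $a\in P$ and $0<\eta<1$ there are a standard neighborhood $\Omega$ of $a$, a degree $d$, a normalized $q\in\Pc_d$, and a section over $\Omega\times(G\cap\{|q|>\eta^d\})$ that induces $\sigma''$ on $\Omega\times(\ov Q\cap\{|q|>\eta^d\})$. Then $\sigma''$ is induced by a section of $R^0$ over $\hX$.
\end{proposition}

\begin{proof}
For each open $D_1\Subset D$ and small $r$, the datum $\sigma''$ is induced by a unique section $s$ over $D_1\times G^r$. Indeed, (D1) gives sections over finitely many sets $D_1\times G(V_j,\eps)$ with $\ov Q\subset\bigcup V_j$. Suppose that two of the sets $G(V,r)$, $G(V',r)$ making up $G^r$ intersect. If $r$ is small, $V\cup V'$ lies in one $V_j$, so the restrictions to these sets glue by (D1).

We prove (b). Fix $z$ with $t:=1-u(z)>0$.

\smallskip
\noindent{\bf Step 1.} {\it Extension outside a small set.}
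Let $0<\theta<1$ and $\delta:=\theta/2m$. Choose $\eta$ with $2^m(2\eta)^\delta<e^{-2/\theta}$. By Lemma \ref{level}(b), there are a disc $\phi$ centered at $z$ and arcs $J_i$ of total length $>t-\theta$, each mapped into one of the sets $\Omega$ of the hypothesis. Let $q_i\in\Pc_{d_i}$ and $s_i$ be the corresponding polynomials and sections, and put $G_i:=G\cap\{|q_i|>(2\eta)^{d_i}\}$. By compactness and \eqref{cpt}, $s_i=s$ over $\phi(J_i)\times(G_i\cap G^r)$ for small $r$.

Take $d$ large, and put $\lambda:=d/\theta$, $\Hc:=\Pc_d$ and $N:=\dim\Hc$. Use the norm $\|\sum c_\nu w^\nu\|^2:=N\sum|c_\nu|^2$, so that
$$N^{-1/2}\|p\|\le\sup_{E^m}|p|\le\|p\|.$$
Let $\Hc_i$ consist of the multiples of $q_i^{\lfloor\delta d/d_i\rfloor}$ in $\Hc$. Its codimension is less than $\theta N$ for large $d$. Mahler's inequality \cite{Ma} states that $\sup|p_1|\sup|p_2|\le2^{md}\sup|p_1p_2|$ on $E^m$ when $p_1p_2\in\Pc_d$. Hence, for $p\in\Hc_i$ and large $d$,
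$$|p|\le2^{md}(2\eta)^{\delta d-d_i}\|p\|\le e^{-\lambda}\|p\|\quad\text{on }G\setminus G_i.$$

Apply Lemma \ref{matrix} with $\alpha=u(z)+\theta$. Since $\Hc_0\ne0$, we obtain a unit vector $p$ and a mapping $\mathbf p$. Lemma \ref{slice} applies to $\Theta(\zeta,w):=\frac12\mathbf p(\zeta)(w)$ and the open set $G^r$. As $\omega(\cdot,G^r,G)\le v$, it gives a section over
$$\{z\}\times\{v<t+h\},\qquad h:=-2\theta+\tfrac\theta d\log|p/2|\le0,$$
that agrees with $s$ on $G^r$. By compactness in the Lelong class, $\|h\|_{L^1(E^m)}\le C_m\theta$.

\smallskip
\noindent{\bf Step 2.} {\it Gluing in the slice.}
Taking $\theta=2^{-k}$, we obtain functions $h_k$ and sections $\ell_k$. The set $\Sigma:=\{\sum h_k=-\infty\}\subset E^m$ is pluripolar. By Lemma \ref{level}(b), each component of $\{v<t+h_k+h_l\}$ meets every $G^r$, so $\ell_k=\ell_l$ there. Therefore the restrictions of the $\ell_k$ to the sets $\{v<t+2h_k\}$ glue. We get a section $\ell_z$ over $\{v<t\}\setminus S_z$, where $S_z\subset\Sigma$ is relatively closed.

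If $b\in Q\setminus\Sigma$, then $h_k(b)\to0$, so $\ell_z=s(z,\cdot)$ on a standard neighborhood of $b$. By Lemma \ref{level}(c), $\ell_z=s(z,\cdot)$ on $G^r\setminus S_z$ for every $r\le t$ for which $s(z,\cdot)$ is defined on $G^r$. We extend $\ell_z$ wherever possible, so that $S_z$ is minimal.

\smallskip
\noindent{\bf Step 3.} {\it Dependence on $z$.}
Let $(z_0,w_0)\in\hX$ with $w_0\notin S_{z_0}$, and fix a small $r$. Choose a domain $C\Subset\{v<1-u(z_0)\}\setminus S_{z_0}$ that contains $w_0$ and meets $G^r$. Then $\ell_{z_0}$ extends to a section over $U\times C\subset\hX$, for a neighborhood $U$ of $z_0$. If $U$ is small, this section equals $s$ over the product of $U$ with a small ball. So for $z\in U$ it equals $\ell_z$ on the connected set $C\setminus S_z$, and minimality gives $C\cap S_z=\varnothing$.

Thus $S:=\bigcup_z\{z\}\times S_z$ is closed in $\hX$, and the $\ell_z$ form a section over $\hX\setminus S$. By Theorem \ref{known}(b), applied locally, this is the restriction of a section of $R^0$ over $\hX$.

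The proof of (a) is the same with $G_i=G$ and $\Theta=g$. Then $h=-\theta$ and $S=\varnothing$.
\end{proof}

\section{Extension through the singularities}

If $T\subset\C^m$ is compact and pluripolar, its Siciak extremal function is unbounded on $E^m$. So for each $0<\eta<1$ there are $d$ and a normalized $q\in\Pc_d$ with
\begin{equation}\label{cheb}
|q|<\eta^d\quad\text{on }T.
\end{equation}

\begin{lemma}\label{face}
Let $\sigma'$ be a vertical datum on $((\ov P\cap U)\times G)\setminus M$. Let $G'\Subset G$ be a domain containing balls $B_0\Subset B_1$, and put $D':=D(U,\eps)$. Suppose that a section $s$ over $D'\times B_1$ induces $\sigma'$. The set
$$\hX':=\hX(P\cap U,B_0;D',G')$$
contains a box at each point of $(\ov P\cap U)\times G'$, and:

{\rm(a)} if $M$ misses $(\ov P\cap U)\times\ov{G'}$, a section of $R$ over $\hX'$ induces $\sigma'$;

{\rm(b)} if $G'$ is a coordinate polydisc, a section of $R^0$ over $\hX'$ induces $\sigma'$.
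\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{level}(a). The section $s$ defines a horizontal datum on $D'\times\ov B_0$. For $a\in P\cap U$, apply (D1) with $L=\ov{G'}$ in case (a). In case (b) take $L=\ov{G'}\cap\{|q|\ge\eta^d\}$, where $q$ satisfies \eqref{cheb} for $M_a\cap\ov{G'}$. The sections so obtained agree with $s$, again by (D1). Proposition \ref{fill} now gives a section over $\hX'$ equal to $s$ on $D'\times B_0$. It induces $\sigma'$ by (D2), because each $G'\setminus M_a$ is connected.
\end{proof}

\begin{theorem}\label{geom}
Every datum off $M$ with values in $R$ is induced by a unique section of $R^0$ over $\hX$. If $M=\varnothing$, this is a section of $R$.
\end{theorem}

\begin{proof}
By Lemma \ref{unique}, it suffices to find a section that induces $\sigma''$.

\smallskip
\noindent{\bf Step 1.} {\it The case $M=\varnothing$.}
The set $\ov P\times\ov Q$ is compact and all its points are good. So there is $r$ such that every edge box $D(U,r)\times G(V,r)$ with $\diam U,\diam V<r$ carries a section inducing the datum. Exhaust $G$ by open sets $G_k\Subset G$. By (D1), the hypothesis of Proposition \ref{fill}(a) holds for the subpair $(G^r\cup G_k,Q)$.

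We obtain sections over $\hX(P,Q;D,G^r\cup G_k)$, and they are compatible by Lemma \ref{unique}. The functions $\omega(\cdot,Q,G^r\cup G_k)\ge v$ decrease to a psh function on $G$ with $\Ac$-limit $0$ on $Q$, that is, to $v$. So these sections cover $\hX$.

\smallskip
\noindent{\bf Step 2.} {\it The vertical and horizontal points of $M$.}
Every vertical point $(a,w)$ is covered by Lemma \ref{face}(b), with $B_1$ chosen away from $M_a$. By (D2), the resulting germs extend $\sigma'$ to an $R^0$-valued datum on all of $\ov P\times G$. Extend $\sigma''$ likewise. From now on we work in $R^0=(R^0)^0$.

\smallskip
\noindent{\bf Step 3.} {\it The edge points of $M$.}
Let $V=E^m$ be a coordinate polydisc in $Y$, and put $Q':=Q\cap V$ and $G':=G(V,\frac14)$. We check the hypothesis of Proposition \ref{fill}(b) for the subpair $(G',Q')$.

Given $a\in P$ and $\eta$, choose a normalized $q\in\Pc_d$ with $|q|<\eta^{4d}$ on $M_a\cap\ov{Q'}$. Put $Q'':=Q'\cap\{|q|>\eta^{4d}\}$. For a small neighborhood $U$ of $a$, the set $\ov{P\cap U}\times\ov{Q''}$ misses $M$, so all its points are good. By Steps 1 and 2, the datum is induced by a section over $\hX(P\cap U,Q'';D,G)$. Moreover,
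$$\omega(\cdot,Q'',G)+\frac{\log|q|}{4d\,|\log\eta|}\le\omega(\cdot,Q',G\cap V)\quad\text{on }G\cap V,$$
because the left side is a competitor for the right side. Hence $\omega(\cdot,Q'',G)<\frac12$ on $G'\cap\{|q|>\eta^d\}$, and our section is defined over $D(U,\frac12)\times(G'\cap\{|q|>\eta^d\})$. Since $Q''$ and $Q'$ coincide where $|q|>\eta^d$, it induces $\sigma''$ as required.

We thus get a section over $\hX(P,Q';D,G')\supset\{u<\frac12\}\times G(V,\frac18)$ that induces $\sigma''$. It induces $\sigma'$ by Lemma \ref{unique} and (D2). So all points of $\ov P\times(\ov Q\cap V)$ are good. As $V$ is arbitrary, Step 1 applies to the extended datum.
\end{proof}

\section{Thin singularities}\label{thin}

Say that an open set $O\subset D\times G$ {\it surrounds the cross off $M$} if it is Hartogs and contains a box at each vertical, horizontal and edge point outside $M$. Theorem \ref{geom}, with $R=O$, shows that $\hX\setminus O$ is then locally pluripolar, and empty if $M=\varnothing$. In this section the fibers of $M$ are thin, and we prove:

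\begin{theorem}\label{analytic}
If $O$ surrounds the cross off $M$, then $\hX\setminus O$ is analytic.
\end{theorem}

The degrees of the hypersurfaces containing $M_a$ need not be bounded in $a$. The first lemma lets us ignore the large ones.

\begin{lemma}\label{tight}
Let $K\subset\{u<\alpha\}$ be compact. There is an open set $D_0$, with $K\subset D_0\subset D$ and $D_0\setminus D^r\Subset D$ for all $r$, that has the following property. Whenever $A_k\nearrow\ov P$, there is $k$ such that $\omega(\cdot,\Omega\cap D_0,D_0)<\alpha$ on $K$ for every open $\Omega$ containing a standard neighborhood of each point of $A_k$.
\end{lemma}

\begin{proof}
Take a small $\delta>0$ and a compact neighborhood $K'$ of $K$ on which $u<\alpha-2\delta$. Put $r_1:=\frac12$ and $r_{j+1}:=2^{-j}\delta r_j$. By Lemma \ref{level}(a),
$$\omega(\cdot,D^{r_{j+2}},D^{r_j})<2^{-j}\delta\quad\text{on }D^{r_{j+1}}.$$
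Using exhaustions, choose successively open sets $L_0\Subset D$, $L_j\Subset D^{r_j}$ and $O_j\Subset D^{r_{j+1}}$ for $j\ge1$, with $O_j\subset L_{j-1}$, such that
$$\omega(\cdot,O_1,L_0)<\alpha-2\delta\ \text{ on }K'\subset L_0,\qquad\omega(\cdot,O_{j+1},L_j)<2^{-j}\delta\ \text{ on }\ov O_j\subset L_j.$$
Put $D_0:=\bigcup L_j$. Adding these inequalities gives $\omega(\cdot,D^r\cap D_0,D_0)<\alpha-\delta$ on $K'$ for all $r$.

Let $u_k$ be the supremum of $\omega(\cdot,\Omega\cap D_0,D_0)$ over the sets $\Omega$ in the statement. Fix $z\in K'$. There are discs in $D_0$ centered at $z$ whose boundary measures have parts $\mu_j$ in $D^{1/j}$ of mass $>1-\alpha+\delta$. Along a subsequence, $\mu_j$ tends weakly to a measure $\mu$ on $\ov P$. Each $\Omega$ contains a set $D^{r_a}\cap\mathbb B(a,r_a)$ for every $a\in A_k$. Taking finite unions of these balls, we see that $\liminf\mu_j(\Omega)$ is at least the outer measure $\mu^*(A_k)$.

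Thus $u_k(z)\le1-\mu^*(A_k)$, and $\lim u_k\le\alpha-\delta$ on $K'$. The regularizations $u_k^*$ are psh, decrease, and equal $u_k$ almost everywhere. So $\lim u_k^*\le\alpha-\delta$ in the interior of $K'$, and $u_k^*<\alpha$ on $K$ for large $k$.
\end{proof}

Put $\gamma:=\sqrt{1+4m}$, and now give $\Pc_d$ the Hermitian norm with reproducing kernel $\gamma^{-2d}(1+\langle w,w'\rangle)^d$. Then $|p|\le\|p\|$ on $2E^m$.

\begin{lemma}\label{count}
{\rm(a)} Let $T\subset\ov E^m$ be compact and thin. There is $k$ such that, for all $d,\lambda\ge1$, we have $\sup_T|p|\le e^{-\lambda}\|p\|$ on a subspace of $\Pc_d$ of codimension $\le k\lambda^{m-1}$.

{\rm(b)} Let $d$ be large and let $\Hc_0\subset\Pc_d$ have codimension $\kappa$. The set of $w\in E^m$ with $|p(w)|\le\gamma^{-2d}\|p\|$ for all $p\in\Hc_0$ is covered by $\kappa$ balls of radius $c_md^{-1/2}$.
\end{lemma}

\begin{proof}
(a) It suffices to argue locally. In suitable affine coordinates, $T$ lies in the zero set of a Weierstrass polynomial of degree $l$ over a polydisc $\Delta'\subset\C^{m-1}$. By Weierstrass division, $p=\sum_{j<l}c_j(w')w_m^j$ on $T$, where $c_j$ depends linearly on $p$ and $\sup_{\Delta'}|c_j|\le C\|p\|$. Require the $c_j$ to vanish to order $C'\lambda$ at the center. These $O(\lambda^{m-1})$ conditions give the bound over $\frac12\Delta'$.

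(b) The normalized kernels $e_w$ satisfy $|\langle e_w,e_{w'}\rangle|\le e^{-cd|w-w'|^2}$ on $E^m$. Let $w_1,\dots,w_\nu$ be a maximal $c_md^{-1/2}$-separated subset of our set, so $\nu=O(d^m)$. If $c_m$ is large, the Gram matrix of the $e_{w_j}$ is $\ge\frac12I$. Their projections to $\Hc_0$ have norm $\le\gamma^{-d}$. Once $\nu\gamma^{-2d}<\frac12$, their span meets $\Hc_0$ only in $0$. Hence $\nu\le\kappa$.
\end{proof}

\begin{proposition}\label{cover}
Let $D\subset E^n$ and $G\subset E^m$. Let $O$ surround the cross off $M$, and put $S:=\hX\setminus O$.

{\rm(a)} Each point of $\hX$ has a neighborhood $K\times L$ with the following property, for some $C$ and a sequence $\eps\to0$. The set $S\cap(K\times L)$ lies in a union $S_1\cup S_2$ of Borel sets, where each fiber $(S_1)_z$ is covered by $C\eps^{2-2m}$ balls of radius $\eps$ and each fiber $(S_2)^w$ by $C\eps^{2-2n}$ such balls.

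{\rm(b)} If $O$ contains a box at every horizontal point, then $S$ is empty or a hypersurface, and its fibers $S_z$ are nowhere dense.
\end{proposition}

\begin{proof}
(a) Choose closed balls with $u<\alpha$ on $K$ and $v<\beta$ on $L$, where $\alpha+\beta=1-4\theta<1$. Take $D_0$ and $G_0$ from Lemma \ref{tight}. The sets $T_a:=M_a\cap(\ov G_0\cup\ov Q)$ are compact, since $\ov G_0\subset G\cup\ov Q$. Let $A_k$ be the set of $a\in\ov P$ for which Lemma \ref{count}(a) holds for $T_a$ with the constant $k$. Fix $k$ as in Lemma \ref{tight}. Let $d$ be large and $\lambda:=\Lambda d$, with a large constant $\Lambda$.

For $a\in A_k$, let $\Hc_a$ be the subspace from Lemma \ref{count}(a). On an open set $N_a\supset T_a$ we have $|p|\le2e^{-\lambda}\|p\|$ for all $p\in\Hc_a$. There is a standard neighborhood $\Omega_a$ of $a$ with
$$\Omega_a\times(G_0\setminus N_a)\subset O.$$
Indeed, by \eqref{cpt}, finitely many edge boxes take care of $G^r\setminus N_a$ for some $r$. The rest of $G_0\setminus N_a$ is relatively compact in $G\setminus M_a$, and is handled by finitely many vertical boxes.

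For $z\in K$, take a disc $\phi$ in $D_0$ centered at $z$, with arcs $J_i$ of total length $>1-\alpha$ mapped into sets $\Omega_{a_i}$. Lemma \ref{matrix} gives a subspace $\Hc(z)$ of codimension $\le k\lambda^{m-1}/\theta$. Small translates of $\phi$ serve nearby points, so we may take $\Hc(z)$ constant on the pieces of a finite Borel partition of $K$. For each unit $p\in\Hc(z)$, the function $\Theta(\zeta,w):=\mathbf p(\zeta)(w)$ satisfies $|\Theta|\le1$, and
$$|\Theta(\zeta,w)|\le3e^{-\lambda}\quad\text{if }|\zeta|=1,\ w\in G_0,\ (\phi(\zeta),w)\notin O.$$
Symmetrically, for $w\in L$ we obtain $\psi$, $\Hc'(w)$ and $\Theta'$.

Put $F(\zeta,\xi):=\Theta(\zeta,\psi(\xi))\,\Theta'(\xi,\phi(\zeta))$. Then $\phi\times\psi$ maps $\partial(E^2)\cap\{|F|>3e^{-\lambda}\}$ into $O$. If $(z,w)\in S$, Lemma \ref{bidisc} gives $|F(0,0)|\le3e^{-\lambda}$. That is,
$$|p(w)|\,|p'(z)|\le3e^{-2\theta\lambda}\quad\text{for all unit }p\in\Hc(z),\ p'\in\Hc'(w).$$
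So either all the $|p(w)|$ or all the $|p'(z)|$ are at most $2e^{-\theta\lambda}$. These alternatives define $S_1$ and $S_2$. For large $\Lambda$, Lemma \ref{count}(b) gives the coverings, with $\eps=\max(c_m,c_n)d^{-1/2}$.

(b) Now $O\supset\phi(\ov E)\times G^r$ for some $r$. Choose $\psi$ in $G_0$ with arcs of total length $>1-\beta$ mapped into $G^r$, and replace $\Theta'$ by the function $g(\xi)$ of \eqref{outer}. We find that $S_2$ can be omitted. So each $S_z$ has locally finite $(2m-2)$-dimensional Hausdorff measure.

Given $(z_0,w_0)\in S$, almost every complex line through $w_0$ therefore contains small circles around $w_0$ that miss $S_{z_0}$. Take such a line as the last axis. Near the point, $S$ then projects properly to the other coordinates, and almost all fibers are finite by Eilenberg's inequality. Apply Theorem \ref{known}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}]
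Put $S:=(D\times G)\setminus O$. Let $O'\supset O$ be the set of points near which $S$ is a proper, possibly empty, analytic set. If an embedded Hartogs figure lies in $O'$, then $S$ is thin in the corresponding polydisc by Theorem \ref{known}(a), hence analytic there by Theorem \ref{known}(c). So $O'$ is Hartogs.

At any vertical point, form the set $\hX'$ of Lemma \ref{face}, with $D'$ and $G'$ in coordinate polydiscs and with $D'\times B_1\subset O$ a small box away from $M$. Proposition \ref{cover}(b) gives $\hX'\subset O'$. Hence $O'$ contains a box at every vertical point, and likewise at every horizontal point.

By Theorem \ref{geom} with $M=\varnothing$, it remains to find boxes in $O'$ at the edge points. For this we may intersect $D,P$ and $G,Q$ with coordinate polydiscs, and show that then $S':=\hX\setminus O'$ is empty.

Suppose that it is not. By Proposition \ref{cover}(b), applied to $O'$ in both directions, $S'$ is a hypersurface with nowhere dense vertical and horizontal fibers. So it has a regular point at which both the $z$-part and the $w$-part of its conormal are nonzero. We work near this point. The set $S\setminus S'$ is a hypersurface in the complement of $S'$. For $c>0$, let $T_c$ be the set of its regular points at which both parts of the unit conormal have length $\ge c$.

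{\it Each $T_c$ has finite volume near the point.} Let $T\subset T_c\cap(K\times L)$ be compact. On $T$, the projection to $z$ is a submersion with Jacobian $\ge c^2$. For small $\eps$, a ball of radius $\eps$ contains at most $C_m\eps^{2m-2}$ of the volume of a fiber $T_z$. So Proposition \ref{cover}(a) and the coarea formula bound the volume of $T\cap S_1$ independently of $T$. The same holds for $T\cap S_2$.

{\it Some $T_c$ has infinite volume near the point.} Since $S$ is pluripolar there, we can choose coordinates $(x,t)\in U\times E$ on a small neighborhood such that $S'=\{t=0\}$ and $S\subset U\times\rho E$ with $\rho<1$. By Theorem \ref{known}(c), almost every $S_x$ is infinite. The nonzero points of $S_x$ can accumulate only at $0$. List them with multiplicities so that $|t_1(x)|\ge|t_2(x)|\ge\cdots$, adding zeros if necessary, and put
$$\Phi_J:=\frac1J\sum_{j\le J}|t_j|^2.$$

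Fix $x_0$ and a small circle $|t|=\rho'$ that misses $S_{x_0}$. For $x$ near $x_0$, the points of $S_x$ outside this circle are the roots of a monic polynomial with holomorphic coefficients. This shows that $\Phi_J$ is continuous. The expression formed from these roots alone is a psh minorant of $\Phi_J$, and it equals $\Phi_J$ at $x_0$ if $\rho'$ is small. Hence $\Phi_J$ is psh.

On an open set of full measure, $t_1,\dots,t_J$ can locally be chosen as distinct holomorphic functions. So $\Delta\Phi_J\ge\frac4J\sum_{j\le J}|\partial t_j|^2$ as measures. Since $\Phi_J\to0$ pointwise and boundedly,
$$\frac1J\sum_{j\le J}\int_{U'}|\partial t_j|^2\longrightarrow0\qquad\text{for }U'\Subset U.$$
So for every $\delta>0$, the part of $S\setminus S'$ where $|\partial t|<\delta$ has infinite volume. If $\delta$ and the neighborhood are small, the conormal on this part is close to that of $S'$ at our point. This part then lies in some $T_c$, a contradiction.
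\end{proof}

\section{Proof of the Main Theorem}\label{proof}

We first attach a datum to $f$. The next lemma is a form of the Gonchar--Carleman construction and is close to \cite[Theorem A]{Ng1}. We include a proof because we need limits along boxes.

\begin{lemma}\label{bounded}
Let $f:\X(\ov P,\ov Q;D,G)\to\C$ be bounded, separately continuous and holomorphic. There is $F\in\Oc(\hX)$ with the following properties. If $\alpha+\beta<1$, the restriction of $F$ to $\{u<\alpha\}\times\{v<\beta\}$ is bounded, and tends to $f$ at all points of $\ov P\times\{v<\beta\}$ and $\{u<\alpha\}\times\ov Q$. If $f|_{\ov P\times\ov Q}$ is continuous at $(a,b)$, then $F\to f(a,b)$ along the boxes at $(a,b)$.
\end{lemma}

\begin{proof}
Assume $|f|\le1$, and discard the components on which $u\equiv1$ or $v\equiv1$. Let $\mathcal B_D$ be the space of bounded continuous functions on $D\cup\ov P$ that are holomorphic on $D$. For $g\in\mathcal B_D$, the two-constants theorem gives
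$$|g(z)|\le e^{ku(z)}\max\big(\sup\nolimits_{\ov P}|g|,\ e^{-k}\sup\nolimits_D|g|\big).$$
By the Hahn--Banach theorem, there are complex measures $\mu_{k,z}$ on $\ov P$, of norm $\le e^{ku(z)}$, with
$$\Big|g(z)-\int g\,d\mu_{k,z}\Big|\le e^{-k(1-u(z))}\sup\nolimits_D|g|.$$
Define $\mathcal B_G$ and $\nu_{k,w}$ likewise. For $w\in G$, the function $f(\cdot,w)$ on $\ov P$ is the uniform limit of the continuous functions $\int f(\cdot,b)\,d\nu_{k,w}(b)$, and symmetrically. So we may put
$$F_k(z,w):=\int f(a,w)\,d\mu_{k,z}(a),\qquad F_k'(z,w):=\int f(z,b)\,d\nu_{k,w}(b).$$

The function $(F_{k+1}-F_k)(z,\cdot)$ lies in $\mathcal B_G$. It is $O(e^{ku(z)})$ on $G$ and $O(e^{-k(1-u(z))})$ on $\ov Q$. Hence it is $O(e^{-k(1-u(z)-v(w))})$ at $w$. The same bound holds for $F_{k+1}'-F_k'$. Also $F_k$ and $F_k'$ both differ from $\iint f\,d\mu_{k,z}\,d\nu_{k,w}$ by at most $e^{-k(1-u(z)-v(w))}$; here $f|_{\ov P\times\ov Q}$ is Borel, being separately continuous. So the two sequences have a common limit $F$ on $\hX$. It is separately holomorphic, hence holomorphic.

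On $\{u<\alpha\}\times\{v<\beta\}$ the convergence is uniform and $F$ is bounded. Since $F_k'(\cdot,w)\in\mathcal B_D$, we get $F(z,w)\to f(a,w)$ as $z\to a$. The limit is joint by Montel's theorem. The horizontal case is symmetric.

Finally, suppose that $|f-f(a,b)|\le\delta$ on $(P\cap U)\times(Q\cap V)$. Apply the two-constants theorem first in $w$ and then, through Lemma \ref{level}(a), in $z$. This gives $|F-f(a,b)|\le C\delta^{1/4}$ on $D(U,\frac16)\times G(V,\frac16)$.
\end{proof}

Let $R_Z$ be the space of germs of holomorphic mappings from $D\times G$ to $Z$. It is Hartogs if $Z$ has the Hartogs extension property. For such $Z$ we use the theorem of Alehyane and Zeriahi \cite{AZ}: {\it if $P,Q$ are nonempty locally pluriregular subsets of bounded Euclidean domains $D,G$, every separately holomorphic mapping $\X(P,Q;D,G)\to Z$ extends holomorphically to $\hX(P,Q;D,G)$.}

\begin{proposition}\label{local}
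Let $W$ and $M$ be as in the Main Theorem, let $P\in\mathcal E(A)$ and $Q\in\mathcal E(B)$, and let $f$ satisfy {\rm(i)--(iii)}. Suppose that $Z$ has the Hartogs extension property, or that $f$ is continuous. There is a unique $R_Z$-valued datum off $M$ whose sections tend to $f$ along boxes at all points of $P\times G$, $D\times Q$ and $P\times Q$ outside $M$.
\end{proposition}

\begin{proof}
Call a holomorphic mapping $F:D(U,\eps)\times V\to Z$ a {\it local extension} if $M$ misses $(\ov P\cap U)\times V$ and $F$ tends to $f$ along boxes on $(P\cap U)\times V$. Call it {\it continuous} if it has ordinary limit $f$ on $(\ov P\cap U)\times V$.

On a small box at a point of $(P\cap U)\times V$, two local extensions take values in one bounded chart of $Z$. Their difference has $\Ac$-limit $0$, so it vanishes by Lemma \ref{level}(a). By (D1), local extensions are therefore unique. It remains to construct them.

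\smallskip
{\it Edge points $(a,b)\notin M$.} Suppose first that $f$ is bounded near $(a,b)$, with values in an analytic subset $Z_0$ of a polydisc. Then $f|_{\ov P\times\ov Q}$ is continuous at $(a,b)$, by (iii) or, if $a\in D$ or $b\in G$, by Montel's theorem. Apply Lemma \ref{bounded} to the components of $f$ near $(a,b)$. On a small box, $F$ takes values close to $f(a,b)$. The equations of $Z_0$, composed with $F$, are bounded there and have limit $0$ on $P$, so they vanish. Thus $F$ is a continuous local extension in both directions.

Otherwise $(a,b)\in D\times G$ and $Z$ has the Hartogs extension property. Then \cite{AZ}, applied to two small balls, gives the required section.

\smallskip
{\it Vertical points.} Fix $a\in\ov P$, and suppose that $a\in\partial D$ or that $f$ is continuous. Let $\Gamma$ be the open set of $w\in G\setminus M_a$ for which a continuous local extension exists at $(a,w)$. It meets every component of $G$, by the edge case for all $Q$, Lemma \ref{level}(b) and \eqref{inf}.

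Let $w_0\in G\setminus M_a$ be a limit point of $\Gamma$. Choose a neighborhood $U\times V$ of $(a,w_0)$, with $V$ a ball, that misses $M$ and on which $f$ takes values in some $Z_0$. There is a continuous local extension $D(U_1,\eps)\times B_1\to Z_0$ with $a\in U_1\subset U$ and $B_1\subset V$. Take $a\in U_2\Subset U_1$ and a ball $B_0\Subset B_1$. Apply Lemma \ref{bounded} to the pairs $(D(U_1,\eps),P\cap U_2)$ and $(V,B_0)$. As above, we get a continuous local extension at $(a,w_0)$. Since $M_a$ does not disconnect, $\Gamma=G\setminus M_a$.

In the remaining case, $a\in D$ and $Z$ has the Hartogs extension property. We argue in the same way without the word ``continuous'', and use \cite{AZ} on each component of $D(U_1,\eps)$. Horizontal points are symmetric.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
{\bf Step 1.} {\it Construction of $\widehat M$.}
Call $O\subset D\times G$ {\it admissible} if it surrounds the cross off $M$ for all $P\in\mathcal E(A)$ and $Q\in\mathcal E(B)$. The set $\hW$ is admissible. Let $O_*$ be the interior of the intersection of all admissible sets. It is Hartogs. To see that it is admissible, we find boxes that lie in every admissible $O$.

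At an edge point outside $M$, take $U,V$ such that $\ov U\times\ov V$ misses $M$. Theorem \ref{geom}, with no singularities, gives $D(U,\frac12)\times G(V,\frac12)\subset O$.

Let $(a,w)\notin M$ be a vertical point, and choose $Q$ with $v(w)<1$. By Lemma \ref{level}(b), for some $b\in Q\setminus M_a$ the set $G(V,\frac12)$ just obtained at $(a,b)$ meets the component of $G$ containing $w$. Choose a small ball $B_1$ in this intersection, and a domain $G'\Subset G\setminus M_a$ containing $B_1$ and $w$. After shrinking $U$, Lemma \ref{face}(a) gives $\hX'\subset O$, with $\hX'$ independent of $O$. Horizontal points are symmetric.

Put $\widehat M:=\hW\setminus O_*$. By \eqref{inf}, $\hW$ is the directed union of the sets $\hX(P,Q;D,G)$. So $\widehat M$ is locally pluripolar by Theorem \ref{geom}, and in the thin case it is analytic by Theorem \ref{analytic}. Since $O_*$ is admissible, $\widehat M\cap\widetilde W\subset M$ and $\widetilde W\setminus M\subset\End(O_*)$.

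\smallskip
\noindent{\bf Step 2.} {\it Extension of $f$.}
Proposition \ref{local} and Theorem \ref{geom} give a section of $R_Z^0$ over each $\hX(P,Q;D,G)$. Enlarging $P$ and $Q$ enlarges the boxes, so by uniqueness these sections are compatible. They define a section $\hat f$ over $\hW$.

Let $O_f$ be the open set where $\hat f$ takes values in $R_Z$. It is Hartogs, because $\hW$ and $R_Z$ are. At each point outside $M$ it contains a box on which $\hat f$ is the section of Proposition \ref{local}. Thus $O_f$ is admissible, and $O_f\supset\hW\setminus\widehat M$. So $\hat f$ is holomorphic on $\hW\setminus\widehat M$ and has the required strong limits. Uniqueness follows from that of local extensions and Lemma \ref{unique}.
\end{proof}

\section{Applications}\label{appl}

\subsection{Sharpness of the condition on the fibers}

Let $D=G$ be the upper half-plane, with unrestricted approach, and let $A=B=\mathbb R$. Then $\hW=D\times G$. For a compact set $C\subset\mathbb R$ put
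$$M:=\{(a,b)\in\mathbb R^2:\ a-b\in C\}.$$
The functions $1/(z-w-c)$, $c\in C$, satisfy (i)--(iii). So any singular set $\widehat M$ must contain $\{(z,w)\in D\times G:z-w\in C\}$. This set is pluripolar only if $C$ is polar, and it lies in a proper analytic set only if $C$ is finite.

For this family, each version of the Main Theorem therefore holds {\it exactly} when its hypothesis does. In particular, \eqref{edge} cannot be dropped if only the parts of the fibers in $D$ and $G$ are controlled, since these are empty here. Nor is it enough that the fibers have length zero, or even Hausdorff dimension zero.

\subsection{The possible targets}

Say that $Z$ has the {\it weak Hartogs extension property} if every holomorphic mapping to $Z$, defined outside a closed pluripolar subset of a Hartogs figure $H$, continues holomorphically to the complement of a closed pluripolar subset of $E^N$.

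\begin{theorem}
For a complex space $Z$, the following are equivalent.
\begin{itemize}
\item[(1)] $Z$ has the weak Hartogs extension property.
\item[(2)] For all $W$ and $M$ as in the Main Theorem, every continuous separately holomorphic $f:W\setminus M\to Z$ is the strong limit on $\widetilde W\setminus M$ of a mapping $\hat f$ that is holomorphic outside a closed locally pluripolar subset of $\hW$ (depending on $f$).
\end{itemize}
Every compact K\"ahler manifold satisfies these conditions, and $\hat f$ is then meromorphic on $\hW\setminus\widehat M$.
\end{theorem}

\begin{proof}
Condition (1) says that the space of germs of mappings to $Z$ that are holomorphic outside closed pluripolar sets is Hartogs. Apply Proposition \ref{local} and Theorem \ref{geom} to this space, and glue as in Step 2 above. This gives (2). For compact K\"ahler $Z$, the space of germs of meromorphic mappings is Hartogs by Ivashkovich's theorem \cite{Iv}, and all of Step 2 applies to it.

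Conversely, assume (2), and let $f$ be holomorphic on $H\setminus S$ with $S$ closed and pluripolar. Write $H=\X(A_0,B_0;E^{N-1},E)$, where $A_0$ is a polydisc and $B_0$ an annulus. Remove from $A_0$ and $B_0$ the null sets over which $S$ has non-pluripolar fibers, and call the results $A$ and $B$. By the Bedford--Taylor theorem, each compact set contains a locally pluriregular set with pluripolar complement in it. So $\widetilde A$ and $\widetilde B$ have full measure in $A_0$ and $B_0$, and $\hW=E^N$. Apply (2) with $M=S\cap W$.
\end{proof}

\subsection{Branching singularities}

The last result is a cross version of Kerner's theorem \cite{Ke} on coverings and envelopes of holomorphy. It applies, for instance, to $\log(z-w)$ on two half-planes.

\begin{theorem}
Let $W$, $M$, $\widehat M$ and $Z$ be as in the Main Theorem. Let $f$ be a mapping from a covering space of $W\setminus M$ to $Z$ whose local branches satisfy {\rm(i)--(iii)}. Then there is a holomorphic mapping $\hat f$ from a covering space of $\hW\setminus\widehat M$ to $Z$ with the following property. Over a box at each point of $\widetilde W\setminus M$, the branches of $\hat f$ are single-valued and are exactly the local extensions of the branches of $f$.
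\end{theorem}

\begin{proof}
Let $\mathcal R$ be the space of germs of sets of holomorphic mappings to $Z$ defined on a common ball. It is Hausdorff. Its sections over an open set $O$ are the open subsets of $R_Z$ that are covering spaces of $O$. Hartogs figures are simply connected, so $\mathcal R$ is Hartogs.

At each point outside $M$, all branches of $f$ have local extensions to a common box. At an edge point, choose $U\times V$ over whose closure the covering is trivial, and discard the components of $D\cap U$ and $G\cap V$ on which the extremal function is $1$. Proposition \ref{local} and Theorem \ref{geom} then extend each branch to $D(U,\frac12)\times G(V,\frac12)$.

For vertical points, repeat the open-and-closed argument of Proposition \ref{local}. Near $(a,w_0)$, the data of all branches are induced over a common box $D(U_1,\eps)\times B_1$. That argument extends each datum to $(\ov P\cap U_1)\times V$. Lemma \ref{face}(a) then gives a box at $(a,w_0)$ that does not depend on the branch. Horizontal points are symmetric.

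By Lemma \ref{level}(c), the set of these extensions on each component of a box does not depend on the trivialization. We have thus defined an $\mathcal R$-valued datum off $M$, and Step 2 of the proof of the Main Theorem applies.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AZ} O. Alehyane, A. Zeriahi, Une nouvelle version du th\'eor\`eme d'extension de Hartogs pour les applications s\'epar\'ement holomorphes entre espaces analytiques, {\it Ann. Polon. Math.} 76 (2001), 245--278.
\bibitem{Ch} E. M. Chirka, The extension of pluripolar singularity sets, {\it Proc. Steklov Inst. Math.} 200 (1993), 369--373.
\bibitem{CS} E. M. Chirka, A. Sadullaev, On continuation of functions with polar singularities, {\it Math. USSR-Sb.} 60 (1988), 377--384.
\bibitem{Dl} G. Dloussky, Enveloppes d'holomorphie et prolongements d'hypersurfaces, Lecture Notes in Math. 578, Springer, 1977, 217--235.
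\bibitem{DG} F. Docquier, H. Grauert, Levisches Problem und Rungescher Satz f\"ur Teilgebiete Steinscher Mannigfaltigkeiten, {\it Math. Ann.} 140 (1960), 94--123.
\bibitem{IK} S. A. Imomkulov, J. U. Khujamov, On holomorphic continuation of functions along boundary sections, {\it Math. Bohem.} 130 (2005), 309--322.
\bibitem{Iv} S. M. Ivashkovich, The Hartogs-type extension theorem for meromorphic maps into compact K\"ahler manifolds, {\it Invent. Math.} 109 (1992), 47--54.
\bibitem{JP1} M. Jarnicki, P. Pflug, An extension theorem for separately holomorphic functions with pluripolar singularities, {\it Trans. Amer. Math. Soc.} 355 (2003), 1251--1267; arXiv:math/0112082.
\bibitem{JP2} M. Jarnicki, P. Pflug, {\it Separately Analytic Functions}, European Mathematical Society, 2011.
\bibitem{Ke} H. Kerner, \"Uberlagerungen und Holomorphieh\"ullen, {\it Math. Ann.} 144 (1961), 126--134.
\bibitem{Kl} M. Klimek, {\it Pluripotential Theory}, Oxford University Press, 1991.
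\bibitem{Lu} G. Lupacciolu, A theorem on holomorphic extension of CR-functions, {\it Pacific J. Math.} 124 (1986), 177--191.
\bibitem{Ma} K. Mahler, On some inequalities for polynomials in several variables, {\it J. London Math. Soc.} 37 (1962), 341--344.
\bibitem{Ng1} V.-A. Nguy\^en, A unified approach to the theory of separately holomorphic mappings, {\it Ann. Sc. Norm. Super. Pisa} (5) 7 (2008), 181--240.
\bibitem{Ng2} V.-A. Nguy\^en, Recent developments in the theory of separately holomorphic mappings, {\it Colloq. Math.} 117 (2009); arXiv:0901.1991.
\bibitem{NP} V.-A. Nguy\^en, P. Pflug, Cross theorems with singularities, {\it J. Geom. Anal.} 20 (2010); arXiv:0901.3030.
\bibitem{Ni} T. Nishino, Sur les ensembles pseudoconcaves, {\it J. Math. Kyoto Univ.} 1 (1962), 225--245.
\bibitem{PN} P. Pflug, V.-A. Nguy\^en, Boundary cross theorem in dimension 1 with singularities, arXiv:0705.4649.
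\bibitem{Ro} J.-P. Rosay, Poletsky theory of disks on holomorphic manifolds, {\it Indiana Univ. Math. J.} 52 (2003), 157--169.
\bibitem{Rb} M. Rosenblatt, A multi-dimensional prediction problem, {\it Ark. Mat.} 3 (1958), 407--424.
\bibitem{Ya} H. Yamaguchi, Sur une uniformit\'e des surfaces constantes d'une fonction enti\`ere de deux variables complexes, {\it J. Math. Kyoto Univ.} 13 (1973), 417--433.
\end{thebibliography}

\end{document}
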